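\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Kolmogorov's problem for elliptic equations]{Failure of Kolmogorov's Entropy Asymptotics for Elliptic Equations with Analytic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

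\begin{document}

\begin{abstract}
We study the Kolmogorov widths and the metric entropy, on a compact set $K$, of the solutions of an elliptic equation that are bounded by $1$ in a domain $D\supset K$. For holomorphic functions these quantities have exact asymptotics. We show that in every dimension $d\geq 3$ such asymptotics can fail for the equation $\dv(\gamma\nabla u)=0$, even when $\gamma$ is real analytic and close to $1$ and the sets $K$ and $D$ are topological balls with analytic boundaries. The ratio of the upper to the lower limit can be arbitrarily large. We deduce this from a theorem on generic Schr\"odinger operators on the sphere. We also give a counterexample for the Laplace equation, with an irregular set $K$.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we ask how many parameters are needed to describe a bounded solution of an elliptic equation with high accuracy. The solution is bounded by $1$ in an open set $D$ and is observed on a compact subset $K$. The pair $(K,D)$ is called a condenser. For harmonic functions and concentric balls in $\R^d$, the expansion in spherical harmonics shows that the number of parameters needed for accuracy $e^{-\lambda}$ is asymptotic to a constant times $\lambda^{d-1}$. Our main goal is to decide whether a law of this form holds for general elliptic equations and condensers.

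For holomorphic functions, the existence of such a law is Kolmogorov's problem. It was originally stated in terms of metric entropy; see \cite{KT,Z1}. In one variable it was solved by Erokhin, Babenko, Levin and Tikhomirov, Widom \cite{W} and others. In several variables, under regularity assumptions on the condenser, it was solved by Zakharyuta \cite{Z1} and Nivoche \cite{N}, and by a different method by Bandtlow and Nivoche \cite{BN}. In these cases the limit exists and is given by a capacity of the condenser.

Much less is known about elliptic equations in three or more real variables. Skiba and Zakharyuta studied analogues of the transfinite diameter and of the Chebyshev constants for harmonic functions \cite{Z2}. For equations with variable coefficients, Bebendorf and Hackbusch \cite{BH} and Babu\v{s}ka and Lipton \cite{BL} bounded the number of parameters by a power of $\lambda$. These bounds underlie hierarchical matrix and multiscale finite element methods. To our knowledge, the existence of exact asymptotics has not been decided even when the coefficients and the condenser are real analytic.

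We show that the answer is negative in every dimension $d\geq3$. The examples come from a circle and a linked $(d-2)$-sphere in $\Sb^d$. We take $K$ in a thin tube around the first, and the complement of $D$ in a thin tube around the second. Each separated solution of the unperturbed equation carries two frequencies. One causes strong decay near the first tube, and the other causes strong decay near the second. A very small potential can trade one frequency for the other between the tubes, and this greatly increases the number of solutions that are visible on $K$. A polynomial potential has this effect only in a bounded range of $\lambda$. We prove that a generic analytic potential alternates between the two kinds of behavior. We make this precise in Sections \ref{sec:plus} and \ref{sec:minus}.

The main tools are an Agmon estimate \cite{A} and an explicit triangular matrix. The transfer of a solution from one separated mode to another goes back to the counterexamples to unique continuation of Pli\'s \cite{Pl} and Meshkov \cite{M}. Small potentials were used to lift small singular values by Sj\"ostrand \cite{S}, and complex coupling constants were used to propagate lower bounds by Christiansen \cite{C}.

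\section{Statement of the main results}\label{sec:results}

\subsection{Widths and entropy}
Throughout, $d\geq3$. Let $P$ be a second order elliptic operator with smooth real coefficients on a $d$-dimensional manifold, and let $(K,D)$ be a condenser. We consider the following compact set of real functions:
\[
\Ac=\{u|_K: Pu=0\text{ in }D,\ \sup\nolimits_D|u|\leq1\}\subset C(K).
\]
Its Kolmogorov widths are
\[
\delta_k=\inf_{\dim L\leq k}\ \sup_{u\in\Ac}\ \operatorname{dist}(u,L),
\]
where $L$ runs over linear subspaces of $C(K)$. Let $N(\lambda)$ be the least $k$ with $\delta_k\leq e^{-\lambda}$. Let $H(\lambda)$ be the logarithm of the least number of closed balls of radius $e^{-\lambda}$ that cover $\Ac$. We write
\[
\underline N=\liminf_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{d-1}},\qquad
\underline H=\liminf_{\lambda\to\infty}\frac{H(\lambda)}{\lambda^{d}},
\]
and we denote the corresponding upper limits by $\overline N$ and $\overline H$. Kolmogorov's problem for $P$ asks whether $\underline H=\overline H$ and $\underline N=\overline N$. Note that $-\log\delta_k\sim\sigma k^{1/(d-1)}$ holds if and only if $\underline N=\overline N=\sigma^{1-d}$.

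\subsection{The model on the sphere}
We write the points of $\Sb^d\subset\C\times\R^{d-1}$ as
\[
(w,y)=(e^{i\vp}\cos\theta,\ \omega\sin\theta),\qquad 0\leq\theta\leq\pi/2,\quad \omega\in\Sb^{d-2}.
\]
The tubes around the circle $\{y=0\}$ and the sphere $\{w=0\}$ are
\[
E(r)=\{\theta\leq r\},\qquad F(r)=\{\theta\geq\pi/2-r\}.
\]
For an integer $T\geq5$ we put $\ve=e^{-T}$ and introduce the half tubes
\[
E_0=E(\ve)\cap\{\Re w\geq0\},\qquad F_0=F(\ve)\cap\{y_1\geq0\}.
\]

\begin{definition}
A condenser $(K,D)$ in $\Sb^d$ is \emph{$T$-admissible} if
\[
E_0\subset K\subset E(3\ve),\qquad F_0\cap\overline D=\emptyset,\qquad \Sb^d\setminus D\subset F(3\ve).
\]
\end{definition}

The operators we consider are perturbations of the conformal Laplacian,
\[
P_V=-\Delta_{\Sb^d}+c_d+V,\qquad c_d=d(d-2)/4.
\]
The potential $V$ belongs to a space $\Xc$ of real functions. This is either $C^\infty(\Sb^d)$ or, for a fixed $\rho>1$, the Banach space
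\[
\Xc_\rho=\Big\{V:\sum_{k\geq0}\rho^k\|V_k\|_\infty<\infty\Big\},
\]
where $V=\sum V_k$ is the expansion in spherical harmonics. The elements of $\Xc_\rho$ are real analytic. We let $\Uc=\{V\in\Xc:\|V\|_\infty<1/2\}$. We can now state the result on the sphere.

\begin{theorem}\label{thm:sphere}
There are constants $c,C>0$, depending only on $d$ and $\Xc$, and a dense $G_\delta$ subset of $\Uc$ with the following property. For every $V$ in this subset, every integer $T\geq5$ and every $T$-admissible condenser, the operator $P_V$ satisfies
\[
\underline N,\ \underline H\leq C\,T^{1-d},\qquad \overline N,\ \overline H\geq c\,T^{2-d}.
\]
In particular, neither limit exists when $T>C/c$.
\end{theorem}

We then transfer this to Euclidean space. By a \emph{smooth ball} we mean the image of the closed unit ball of $\R^d$ under a smooth embedding.

\begin{theorem}\label{thm:euclid}
Let $M>1$ and $0<\eta<1$.
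\begin{enumerate}[(a)]
\item There are a real analytic function $\gamma$ on $\R^d$ with $|\gamma-1|<\eta$, and a condenser $(K,D)$ in $\R^d$ in which $K$ and $\overline D$ are smooth balls with real analytic boundaries, such that $P=\dv(\gamma\nabla)$ satisfies
\begin{equation}\label{eq:gap}
\overline N>M\underline N,\qquad \overline H>M\underline H.
\end{equation}
\item Let $(K,D)$ be any condenser in $\R^d$ such that $D$ is bounded, $K$ has interior points, and $K$ lies in a smooth ball contained in $D$. Then \eqref{eq:gap} holds for some operator $P=\dv(A\nabla)$, where the matrix $A$ is symmetric, positive definite and real analytic near $\overline D$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) applies to every convex body $K$ in a bounded open set $D$, and in particular to concentric balls.
\end{remark}

Our last result concerns the Laplace equation. Let $Y_1,\dots,Y_k$ be a basis of the harmonic polynomials of degree at most $n$ that consists of homogeneous polynomials and is orthonormal on the unit sphere. Put
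\[
\tau_n(K)=\max_{x_1,\dots,x_k\in K}|\det(Y_i(x_j))|^{1/\ell_n},\qquad \ell_n=\sum_i\deg Y_i.
\]
This is the harmonic analogue of the sequence that defines the transfinite diameter; compare \cite{Z2}.

\begin{theorem}\label{thm:laplace}
Let $D$ be the unit ball of $\R^d$ and let $P=\Delta$. There is a compact set $K\subset D$, the union of a flat $(d-1)$-dimensional disc and a countable set, for which $\underline H<\overline H$ and the sequence $\tau_n(K)$ has no limit.
\end{theorem}

\begin{remark}
Theorem \ref{thm:laplace} is elementary and depends on the irregularity of $K$. We do not decide whether the limits exist for the Laplace equation when the condenser is smooth.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, constants depend only on $d$ and $\Xc$. Any further dependence is shown by a subscript.

\subsection{Separation of variables}
The volume element of $\Sb^d$ is $J(\theta)\,d\theta\,d\vp\,d\omega$, where $J=\cos\theta\sin^{d-2}\theta$. Let $\Hc_l$ be the space of homogeneous harmonic polynomials of degree $l$ on $\R^{d-1}$, with the norm of $L^2(\Sb^{d-2})$. Every $u\in L^2(\Sb^d)$ has an orthogonal expansion $u=\sum u_{m,l}$, where $m\in\mathbb Z$, $l\geq0$, and $u_{m,l}$ is a function of $\theta$ with values in $e^{im\vp}\Hc_l$. We call $u_{m,l}$ the mode $(m,l)$ of $u$. On this mode, $P_0$ acts as
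\[
L_{m,l}=-J^{-1}\partial_\theta J\partial_\theta+q_{m,l}+c_d,\qquad
q_{m,l}=\frac{m^2}{\cos^2\theta}+\frac{l(l+d-3)}{\sin^2\theta}.
\]
Moreover,
\begin{equation}\label{eq:energy}
\|\nabla u\|^2=\sum_{m,l}\Big(\|\partial_\theta u_{m,l}\|^2+\|q_{m,l}^{1/2}u_{m,l}\|^2\Big).
\end{equation}

We need only three properties of $\Xc$. It is a Fr\'echet space continuously embedded in $C(\Sb^d)$. Polynomials are dense in it. Finally, there is $a\geq1$ such that
\begin{equation}\label{eq:X}
e^{-ak}p_k\to0\ \text{ in }\Xc\quad\text{whenever }\deg p_k\leq k\text{ and }\|p_k\|_\infty\leq1 .
\end{equation}
Indeed, each $C^j$ norm of $p_k$ grows at most polynomially in $k$, and so do the supremum norms of its spherical harmonic components.

\subsection{Reduction to the Green operator}
For a compact operator $S$ between Hilbert spaces, let $s_1(S)\geq s_2(S)\geq\cdots$ be its singular values. Let $\nu(S;\lambda)$ be the number of them that exceed $e^{-\lambda}$.

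If $V\in\Uc$, then $P_V\geq1/4$. Hence $G_V=P_V^{-1}$ has norm at most $4$ on $L^2(\Sb^d)$, and it depends continuously on $V$ in norm. We define
\[
S^-_V=\one_{E_0}G_V\one_{F_0},\qquad S^+_V=\one_{E(4\ve)}G_V\one_{F(4\ve)}.
\]

\begin{lemma}\label{lem:compare}
Let $V\in\Uc$ and let $(K,D)$ be $T$-admissible. There is a constant $\kappa$, depending on $V,T,K$ and $D$, such that for all $\lambda\geq1$,
\begin{align*}
N(\lambda+\kappa)&\geq\nu(S_V^-;\lambda),& H(2\lambda+\kappa)&\geq\lambda\,\nu(S_V^-;\lambda),\\
N(\lambda-\kappa)&\leq\nu(S_V^+;\lambda),& H(\lambda-\kappa)&\leq(\lambda+\kappa)\,\nu(S_V^+;\lambda).
\end{align*}
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of real $L^2$, let $S$ be either $S_V^-$ or $S_V^+$, and let $k=\nu(S;\lambda)$. The $j$th width of the ellipsoid $S(B)$ is $s_{j+1}(S)$. This ellipsoid contains a $k$-dimensional ball of radius $e^{-\lambda}$, so at least $e^{\lambda k}$ balls of radius $e^{-2\lambda}$ are needed to cover it. It also lies within $e^{-\lambda}$ of a $k$-dimensional ball of radius $4$ in the range of $S$, so $(12e^\lambda)^k$ balls of radius $2e^{-\lambda}$ suffice.

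If $g\in B$, then $G_V\one_{F_0}g$ solves $P_Vu=0$ near $\overline D$. By interior estimates it is bounded on $D$, uniformly in $g$. Thus a fixed multiple of $S_V^-(B)$ lies in the image of $\Ac$ under the bounded restriction map $C(K)\to L^2(E_0)$. This gives the two lower bounds.

Next, choose a smooth function $\chi$ that vanishes near $F(3\ve)$ and equals $1$ outside $F(4\ve)$. Suppose that $P_Vu=0$ and $|u|\leq1$ in $D$. Then $g=P_V(\chi u)$ is supported in $F(4\ve)$, its $L^2$ norm is bounded independently of $u$, and $u=S_V^+g$ on $E(4\ve)$. The range of $S_V^+$ consists of solutions in the interior of $E(4\ve)$, so restriction from its closure to $C(K)$ is bounded. Thus $\Ac$ lies in the image of a fixed multiple of $S_V^+(B)$ under a bounded map. This gives the two upper bounds.
\end{proof}

\section{Analysis of the operator $S^+_V$}\label{sec:plus}

In this section we show that $S_V^+$ has few large singular values when $V$ is a polynomial. It is essential that the constant $C$ below does not depend on the polynomial.

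\begin{proposition}\label{prop:upper}
There is a constant $C$ such that for every polynomial $V\in\Uc$ and every $T\geq5$,
\[
\nu(S_V^+;\lambda)<C(\lambda/T)^{d-1}\qquad\text{for all }\lambda\geq\lambda_{V,T}.
\]
\end{proposition}

\begin{proof}
Let
\[
\psi(\theta)=\frac12\log^+\frac1{2\max(\theta,4\ve)},\qquad \tau=\frac12\log\frac1{8\ve}\geq\frac T4 .
\]
Then $\psi=\tau$ for $\theta\leq4\ve$, $\psi=0$ for $\theta\geq1/2$, and $|\psi'|\leq1/(2\sin\theta)$. Fix an integer $n\geq1$. Let $\Phi$ be the bounded operator that multiplies the mode $(m,l)$ by
\[
\Phi_{m,l}(\theta)=\min(l,n)\,\psi(\theta)+\min(|m|,n)\big(\tau-\psi(\pi/2-\theta)\big).
\]
We have $\Phi_{m,l}=0$ on $F(4\ve)$. On $E(4\ve)$ the function $\Phi_{m,l}$ is constant, and it is at least $\tau n$ if $|m|+l>n$. The derivatives of the two summands have disjoint supports, so $|\Phi_{m,l}'|^2\leq q_{m,l}/4$.

Let $r$ be the degree of $V$. Multiplication by $V$ changes each of $m$ and $l$ by at most $r$. It is therefore a sum of $(2r+1)^2$ operators of norm at most $1/2$, each of which shifts $(m,l)$ by a fixed vector. Consequently
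\[
\|e^\Phi Ve^{-\Phi}\|\leq b:=(2r+1)^2e^{2\tau r},
\]
and $b$ does not depend on $n$.

Let $g\in L^2$ be supported in $F(4\ve)$, and put $u=G_Vg$ and $v=e^\Phi u$. By \eqref{eq:energy},
\[
\Re\langle-\Delta u,e^{2\Phi}u\rangle=\|\nabla v\|^2-\|\Phi'v\|^2\geq\tfrac34\|\nabla v\|^2 .
\]
Pairing the equation $P_Vu=g$ with $e^{2\Phi}u$, we obtain
\[
\tfrac34\|\nabla v\|^2+c_d\|v\|^2\leq|\langle g,u\rangle|+b\|v\|^2 .
\]
Since $q_{m,l}\geq m^2+l^2$, the modes with $m^2+l^2\geq2b$ contribute at most $\frac12\|\nabla v\|^2$ to the last term. On the remaining modes $\Phi$ is bounded independently of $n$, and $\|u\|\leq4\|g\|$. Hence $\|v\|_{H^1}\leq C_{V,T}\|g\|$.

Write $E=E(4\ve)$ and $u=u'+u''$, where $u'$ is the sum of the modes with $|m|+l\leq n$. The modes are orthogonal in $H^1(E)$, so
\[
\|u''\|_{H^1(E)}\leq C_{V,T}\,e^{-\tau n}\|g\| .
\]
Now require that $u'=0$ on $\partial E$. This imposes $k\leq Cn^{d-1}$ linear conditions on $g$. Let $Q$ be the sesquilinear form of $P_V$ on $H^1(E)$, which is bounded and coercive. Since $P_Vu=0$ in $E$, we have $Q(u,u')=0$, and so $Q(u,u)=Q(u,u'')$. It follows that $\|u\|_{H^1(E)}\leq C\|u''\|_{H^1(E)}$. By the min--max principle,
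\[
s_{k+1}(S_V^+)\leq C_{V,T}\,e^{-Tn/4}.
\]
The proposition follows on taking $n=\lceil5\lambda/T\rceil$.
\end{proof}

\section{Analysis of the operator $S^-_V$}\label{sec:minus}

We now show that a small change of any potential gains a factor of $T$ at some large value of $\lambda$.

\begin{proposition}\label{prop:lower}
There is a constant $c>0$ such that for every $T\geq5$ and every $j$, the set
\[
\Uc^-_{T,j}=\big\{V\in\Uc:\ \nu(S_V^-;\lambda)\geq cT(\lambda/T)^{d-1}\text{ for some }\lambda>j\big\}
\]
is dense in $\Uc$.
\end{proposition}

We first treat potentials near $0$, in Lemma \ref{lem:small}. The test functions that we use there are built from the radial and angular factors of the next two lemmas. These are proved in Appendices \ref{app:radial} and \ref{app:angular}.

\begin{lemma}\label{lem:radial}
For each $(m,l)$ there are nonnegative functions $R^E_{m,l}(\theta)$ and $R^F_{m,l}(\theta)$ with the following properties.
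\begin{enumerate}[(a)]
\item Their products with $e^{im\vp}Y(\omega)$, for $Y\in\Hc_l$, are smooth on $\Sb^d$.
\item The functions $L_{m,l}R^E_{m,l}$ and $L_{m,l}R^F_{m,l}$ are supported in $E(\ve)$ and $F(\ve)$, respectively. They are bounded by $C_T(1+|m|+l)^2$.
\item For $\pi/6\leq\theta\leq\pi/3$,
\[
R^E_{m,l}\geq e^{-C(|m|+(l+1)T)},\qquad R^F_{m,l}\geq e^{-C(l+(|m|+1)T)}.
\]
\end{enumerate}
\end{lemma}

We write $\zeta=y_1+iy_2$. Below, $\alpha$ denotes a multi-index with $d-3$ components. If $d=3$, there is only the empty multi-index.

\begin{lemma}\label{lem:angular}
For $|\alpha|\leq l$ there are $p_{l,\alpha},p^*_{l,\alpha}\in\Hc_l$, of norm at most $C^{l+1}$, such that for all $j\geq0$,
\[
\int_{\Sb^{d-2}}\zeta^j\,p_{l,\alpha}\,p^*_{l',\alpha'}\,d\omega=
\begin{cases}0,& l'>j+l,\\ \delta_{\alpha\alpha'},& l'=j+l.\end{cases}
\]
\end{lemma}

\begin{lemma}\label{lem:small}
There is a constant $c>0$ with the following property. For every $T\geq5$ there are real polynomials $W_n\to0$ in $\Xc$ and numbers $\lambda_n\to\infty$ such that
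\[
\nu(S^-_{W_n};\lambda_n)\geq cT(\lambda_n/T)^{d-1}.
\]
\end{lemma}

\begin{proof}
We fix $T$ and take $n$ large in terms of $T$. Let
\[
W=2\Re\sum_{r=1}^T(\bar w\zeta)^{rn}.
\]
This is a real polynomial of degree $2Tn$. Since $|\bar w\zeta|\leq1/2$ on the sphere, $\|W\|_\infty\leq4\cdot2^{-n}$.

Let $I$ be the set of indices $\iota=(s,\mu,l,\alpha)$ with
\[
1\leq s\leq T,\qquad0\leq\mu<n,\qquad0\leq l<n,\qquad|\alpha|\leq l.
\]
Then
\begin{equation}\label{eq:count}
|I|=Tn\binom{n+d-3}{d-2}\geq\frac{Tn^{d-1}}{(d-2)!}.
\end{equation}
For $\iota\in I$ we define
\begin{align*}
v_\iota&=R^E_{sn+\mu,\,l}(\theta)\,e^{i(sn+\mu)\vp}\,p_{l,\alpha}(\omega),\\
u_\iota&=R^F_{-\mu,\,sn+l}(\theta)\,e^{-i\mu\vp}\,p^*_{sn+l,\alpha}(\omega).
\end{align*}
In each case, the frequency that is multiplied by $T$ in Lemma \ref{lem:radial}(c) is less than $n$, and the other one is less than $(T+1)n$. Therefore both radial factors are at least $e^{-CTn}$ on $[\pi/6,\pi/3]$.

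Consider the matrix with entries $\int_{\Sb^d}Wv_\iota u_{\iota'}$. The terms of the integrand have frequencies $sn+\mu-\mu'\mp rn$ in $\vp$. Since $|\mu-\mu'|<n$, only the term $(\bar w\zeta)^{sn}$ of $W$ can contribute, and it does so only if $\mu=\mu'$. By Lemma \ref{lem:angular}, the entry vanishes if $s'n+l'>sn+l$. If $s'n+l'=sn+l$, then $(s',l')=(s,l)$, and the entry vanishes unless $\iota'=\iota$. Hence the matrix is triangular when $I$ is ordered by $sn+l$. The radial factors are nonnegative, so its diagonal entries satisfy
\begin{equation}\label{eq:diag}
2\pi\int_0^{\pi/2}(\cos\theta\sin\theta)^{sn}R^E_{sn+\mu,l}\,R^F_{-\mu,sn+l}\,J\,d\theta\geq e^{-CTn}.
\end{equation}

The functions $P_0v_\iota$ and $P_0u_\iota$ are supported in $E(\ve)$ and $F(\ve)$, respectively. Their norms are at most $C_Tn^2C^{(T+1)n}$. Thus there is a constant $C_0$ such that, for large $n$, the maps $A,B:\C^I\to L^2$ defined on the standard basis by
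\[
Ae_\iota=e^{-C_0Tn}\,\overline{P_0v_\iota},\qquad Be_\iota=e^{-C_0Tn}P_0u_\iota
\]
are contractions. We have $A^*G_0B=0$, because $sn+\mu\neq\mu'$. The matrix $X=A^*G_0WG_0B$ has entries $e^{-2C_0Tn}\int Wv_\iota u_{\iota'}$. By \eqref{eq:diag}, there is a constant $C_1\geq1$ such that
\[
|\det X|\geq e^{-C_1Tn|I|}.
\]
Also $\|X\|\leq1$ for large $n$. Hence at least $|I|/2$ singular values of $X$ are at least $e^{-2C_1Tn}$.

Let $t=e^{-bTn}$, where $b=2a+3C_1$ and $a$ is the constant in \eqref{eq:X}. For large $n$, the resolvent identity gives
\[
\|A^*G_{tW}B+tX\|\leq t^2,
\]
and we have $te^{-2C_1Tn}-t^2>4t^2$. Therefore $\one_{E(\ve)}G_{tW}\one_{F(\ve)}$ has at least $|I|/2$ singular values greater than $4t^2$.

We cut $E(\ve)$ along $\Re w=0$ and $F(\ve)$ along $y_1=0$. This splits the last operator into four summands. By Ky Fan's inequality, one of them has at least $|I|/8$ singular values greater than $t^2$. The reflections in these two hyperplanes commute with $P_0$, and they permute the four pairs of half tubes transitively. So this summand is unitarily equivalent to $S^-_{W_n}$, where $W_n$ is the composition of $tW$ with an isometry of $\Sb^d$. By \eqref{eq:X}, $W_n\to0$ in $\Xc$. The lemma now follows from \eqref{eq:count}, with $\lambda_n=2bTn$.
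\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $V\in\Uc$, let $0<\delta<1$, and put $\Sigma=[1-\delta,1]$. We will show that for all large $n$ there is $z\in\Sigma$ with $W_n+zV\in\Uc^-_{T,j}$. Since $\delta$ is arbitrary and $W_n\to0$, this proves density.

The segment $\Sigma$ has positive capacity. We can therefore choose $Z>2$ such that the harmonic measure of $\Sigma$ at $0$, in the domain $\{|z|<Z\}\setminus\Sigma$, is at least $1/2$. In the rest of the proof, $\kappa$ denotes constants that depend on $V$ and $Z$ but not on $n$.

The operators $G_{W_n}V$ are uniformly bounded from $L^2$ to $H^2$. Hence $G_{W_n}V=Q_1+Q_2$, where $\operatorname{rank}Q_1\leq\kappa$ and $\|Q_2\|\leq1/(2Z)$. For $|z|\leq Z$ put
\[
Q(z)=z(1+zQ_2)^{-1}Q_1,\qquad \beta(z)=\det(1+Q(z)).
\]
Then $\beta(0)=1$ and $|\beta|\leq e^\kappa$. Wherever $\beta\neq0$, we have
\[
G_{W_n+zV}=(1+Q(z))^{-1}(1+zQ_2)^{-1}G_{W_n}.
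\]
The rank and the norm of $Q(z)$ are bounded independently of $n$. By Cramer's rule, $\beta(z)G_{W_n+zV}$ is holomorphic for $|z|\leq Z$ and has norm at most $e^\kappa$.

Let $k=\nu(S^-_{W_n};\lambda_n)$. Let $A:\C^k\to L^2(E_0)$ and $B:\C^k\to L^2(F_0)$ be the isometries formed by the first $k$ left and right singular vectors of $S^-_{W_n}$. The holomorphic function
\[
f(z)=\det\big(\beta(z)A^*G_{W_n+zV}B\big)
\]
satisfies $|f|\leq e^{\kappa k}$ and $|f(0)|\geq e^{-k\lambda_n}$. By the two-constants theorem,
\[
\max_\Sigma|f|\geq e^{-2k\lambda_n-\kappa k}.
\]
Thus, for large $n$, there is $z\in\Sigma$ such that $V'=W_n+zV$ lies in $\Uc$ and
\[
|\det(A^*S^-_{V'}B)|\geq e^{-3k\lambda_n}.
\]
This matrix has norm at most $4$. If fewer than $k/2$ of its singular values exceeded $e^{-7\lambda_n}$, its determinant would be at most $4^ke^{-7k\lambda_n/2}$ in modulus, which is impossible for large $n$. Hence $\nu(S^-_{V'};7\lambda_n)\geq k/2$. By Lemma \ref{lem:small}, this proves the proposition, with the constant of that lemma divided by $2\cdot7^{d-1}$.
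\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
With the constant $C$ of Proposition \ref{prop:upper}, let
\[
\Uc^+_{T,j}=\big\{V\in\Uc:\ \nu(S_V^+;\lambda)<C(\lambda/T)^{d-1}\text{ for some }\lambda>j\big\}.
\]
This set contains every polynomial in $\Uc$, so it is dense. It is also open. Indeed, after decreasing $\lambda$ slightly we may assume that $e^{-\lambda}$ is not a singular value, and singular values depend continuously on $V$. The set $\Uc^-_{T,j}$ is open by the same continuity, and it is dense by Proposition \ref{prop:lower}.

By Baire's theorem, the intersection of all the sets $\Uc^\pm_{T,j}$ is a dense $G_\delta$ subset of $\Uc$. For $V$ in this intersection and any $T$, each of the two inequalities holds along a sequence $\lambda\to\infty$. The theorem follows from Lemma \ref{lem:compare}.
\end{proof}

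\begin{proof}[Proof of Theorem \ref{thm:euclid}]
We take $\Xc=\Xc_2$ and $T>MC/c$, with the constants of Theorem \ref{thm:sphere}.

We first construct four smooth balls in $\Sb^d$. Near $E_0$ we use the analytic coordinates $(\vp,y)$, with $|\vp|<\pi$. Near $F_0$ we use $(\xi,w)$, where $\xi\in\R^{d-2}$ is the stereographic coordinate of $\omega$ in which $\{\omega_1\geq0\}$ is the unit ball. Put
\[
\mathcal E_r=\Big\{\frac{\vp^2}9+\frac{|y|^2}{4\ve^2}\leq r^2\Big\},\qquad
\mathcal F_r=\Big\{\frac{|\xi|^2}4+\frac{|w|^2}{4\ve^2}\leq r^2\Big\}.
\]
In each of the chains
\[
E_0\subset\mathcal E_{4/5}\subset\mathcal E_1\subset E(3\ve),\qquad
F_0\subset\mathcal F_{4/5}\subset\mathcal F_1\subset F(3\ve),
\]
every set lies in the interior of the next. The disc theorem \cite{Pa} states that any two smooth balls in a connected $d$-manifold without boundary are carried to one another by a compactly supported diffeomorphism. In particular, the complement of the interior of a smooth ball in $\Sb^d$ is a smooth ball. We obtain the strictly nested smooth balls
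\[
B_0'=\mathcal E_{4/5},\quad B_1'=\mathcal E_1,\quad
B_2'=\Sb^d\setminus\operatorname{int}\mathcal F_1,\quad B_3'=\Sb^d\setminus\operatorname{int}\mathcal F_{4/5}.
\]

We identify the complement of a point of $F_0$ with $\R^d$ by stereographic projection. The round metric becomes $\Omega^2|dx|^2$, where $\Omega=2/(1+|x|^2)$. By conformal covariance, $P_Vu=0$ if and only if
\[
(-\Delta+\Omega^2V)\big(\Omega^{(d-2)/2}u\big)=0 .
\]
Choose $V$ as in Theorem \ref{thm:sphere}, with $\|V\|_\infty$ small. The Newtonian potential of $\Omega^2$ is bounded. A Neumann series therefore gives a solution $h$ of $(-\Delta+\Omega^2V)h=0$ on $\R^d$ with $\|h-1\|_\infty\leq C\|V\|_\infty$. By elliptic regularity $h$ is real analytic. Put $\gamma=h^2$, so that $|\gamma-1|<\eta$ if $\|V\|_\infty$ is small enough. Then $P_Vu=0$ if and only if
\[
\dv\big(\gamma\nabla(h^{-1}\Omega^{(d-2)/2}u)\big)=0.
\]
The factor $h^{-1}\Omega^{(d-2)/2}$ lies between positive constants on $B_3'$. Hence, for condensers in $B_3'$, the two equations have the same values of $\underline N,\overline N,\underline H$ and $\overline H$. Part (a) follows with the $T$-admissible condenser $K=B_1'$, $D=\operatorname{int}B_2'$.

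For part (b), choose strictly nested smooth balls $B_0,\dots,B_3$ in $\R^d$ such that
\[
B_0\subset K\subset B_1,\qquad B_2\subset D,\qquad\overline D\subset\operatorname{int}B_3 .
\]
Applying the disc theorem successively inside $B_3'$, $B_2'$ and $B_1'$, we find a diffeomorphism $B_3\to B_3'$ that maps each $B_i$ onto $B_i'$. Let $\Psi$ be a polynomial map sufficiently close to it in $C^1(B_3)$. Then $\Psi$ is an embedding. Since all the inclusions above are strict, the condenser $(\Psi(K),\Psi(D))$ is $T$-admissible. The equation $\dv(\gamma\nabla u)=0$ pulls back under $\Psi$ to $\dv(A\nabla u)=0$, where
\[
A=(\gamma\circ\Psi)\,|\det\Psi'|\,(\Psi')^{-1}\big((\Psi')^{-1}\big)^{t}.
\]
This matrix has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
We write $H(\lambda;K)$ to show the dependence on $K$. Let
\[
\Gamma=\{(x',0):|x'|\leq1/2\},\qquad Q_h=\{(x',x_d):|x'|\leq1/2,\ 0\leq x_d\leq h\},
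\]
where $0<h\leq1/4$. Expansion in harmonic polynomials shows that the number $\sigma=\liminf H(\lambda;\Gamma)/\lambda^d$ is finite.

Let $p$ be a harmonic polynomial of degree at most $n$, with Cauchy data $p_0,p_1$ on $\{x_d=0\}$. Then
\[
p=\sum_j(-\Delta_{x'})^j\Big(\frac{x_d^{2j}}{(2j)!}\,p_0+\frac{x_d^{2j+1}}{(2j+1)!}\,p_1\Big).
\]
The Bernstein--Walsh inequality and Cauchy's estimates give
\[
\sup_D|p|\leq C^{n+1}\sup_\Gamma(|p_0|+|p_1|).
\]
By Markov's inequality, $|p_1|\leq2n^2h^{-1}\sup_{Q_h}|p|$ on $\Gamma$. Hence there is a constant $b$, independent of $h$, such that
\begin{equation}\label{eq:slab}
\sup_D|p|\leq e^{bn}\sup_{Q_h}|p|\qquad\text{for }n\geq n_h .
\end{equation}

We draw two conclusions from \eqref{eq:slab}. First, let $\lambda$ be large and $n=\lfloor\lambda/(2b)\rfloor$. The harmonic polynomials of degree at most $n$ that vanish on $\Gamma$ form a space of dimension at least $cn^{d-1}$. Those bounded by $e^{-\lambda/2}$ on $Q_h$ are bounded by $1$ on $D$. By a volume argument, at least $e^{c_1\lambda^d}$ of them are $e^{-\lambda}$-separated in $C(Q_h)$, with $c_1>0$ independent of $h$. There are also at least $e^{H(\lambda;\Gamma)}$ harmonic functions, bounded by $1$ on $D$, that are $e^{-\lambda}$-separated in $C(\Gamma)$. The averages of one function from each family are $\frac12e^{-\lambda}$-separated on $Q_h$, and therefore on a finite set $Z\subset Q_h$. Thus
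\begin{equation}\label{eq:extra}
H(\lambda+2;Z)\geq H(\lambda;\Gamma)+c_1\lambda^d .
\end{equation}

Second, choose the points $x_1,x_2,\dots\in Q_h$ one at a time. As a function of $x_i$, the $i$th leading minor of the matrix in the definition of $\tau_n$ is the preceding minor times a polynomial in $Y_i+\operatorname{span}(Y_1,\dots,Y_{i-1})$. By orthonormality and \eqref{eq:slab}, this polynomial has modulus at least $ce^{-bn}$ somewhere on $Q_h$. Since $\ell_n\geq cnk$, we get $\tau_n(Q_h)\geq c_2$ for all large $n$, with $c_2>0$ independent of $h$.

We now construct $K$ inductively, starting from $h_1=1/4$. Given $h_j$, the two conclusions provide $\lambda_j,n_j\geq j$ and a finite set $Z_j\subset Q_{h_j}$ such that
\[
H(\lambda_j;Z_j)\geq(\sigma+c_1/2)\lambda_j^d,\qquad\tau_{n_j}(Z_j)\geq c_2 .
\]
Let $K_j=\Gamma\cup Z_1\cup\dots\cup Z_j$. Adding finitely many points increases the entropy by $O(\lambda)$, so there is $\mu_j\geq j$ with
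\[
H(\mu_j;K_j)\leq(\sigma+c_1/4)\mu_j^d.
\]
For some $m_j\geq j$, a nonzero harmonic polynomial of degree at most $m_j$ vanishes on $K_j$, and then $\tau_{m_j}(K_j)=0$. By continuity, we can choose $h_{j+1}\leq\min(h_j/2,e^{-\mu_j})$ so small that $\tau_{m_j}(K_j\cup Q_{h_{j+1}})\leq1/j$.

The set $K=\bigcup_jK_j$ is compact, and $Z_j\subset K\subset K_j\cup Q_{h_{j+1}}$. Harmonic functions bounded by $1$ on $D$ have uniformly bounded gradients on $Q_{1/4}$. Hence $H(\mu_j-C;K)\leq H(\mu_j;K_j)$. It follows that
\[
\underline H\leq\sigma+c_1/4<\sigma+c_1/2\leq\overline H,\qquad
\liminf\tau_n(K)=0<c_2\leq\limsup\tau_n(K).\qedhere
\]
\end{proof}

\appendix

\section{}\label{app:radial}
This appendix contains the proof of Lemma \ref{lem:radial}. Let $\theta_0=\ve/2$. We solve $P_0U=0$ in $\{\theta>\theta_0\}$ with boundary values $e^{im\vp}Y(\omega)$. The solution has the form $U=R(\theta)e^{im\vp}Y(\omega)$, where $R$ minimizes
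\[
\int_{\theta_0}^{\pi/2}\big(R'^2+(q_{m,l}+c_d)R^2\big)J\,d\theta
\]
subject to $R(\theta_0)=1$. Truncation shows that $0\leq R\leq1$. We set $R^E_{m,l}=\chi R$, where $\chi\geq0$ is smooth, vanishes near $[0,\ve/2]$ and equals $1$ for $\theta\geq\ve$. This gives (a).

On $[\ve/2,\ve]$, the equation $L_{m,l}R=0$ gives $|(JR')'|\leq C_T(1+|m|+l)^2$. By the mean value theorem, $|R'|\leq2/\ve$ at some point of this interval. Hence $|R'|\leq C_T(1+|m|+l)^2$ on the whole interval. Since
\[
L_{m,l}(\chi R)=-2\chi'R'-(\chi''+\chi'J'/J)R,
\]
we obtain (b).

For (c), let $\theta_1=2\pi/5$ and
\[
\sigma(\theta)=b\big(|m|\theta+(l+1)\log\theta\big),\qquad b\geq4 .
\]
On $(0,\theta_1]$ we have
\[
\sigma''\leq0,\qquad \frac{J'}J\leq\frac{d-2}\theta\leq\frac{(d-2)\sigma'}b,\qquad q_{m,l}+c_d\leq\frac{C\sigma'^2}{b^2}.
\]
Therefore, if $b$ is large in terms of $d$,
\[
L_{m,l}e^{-\sigma}=\Big(-\sigma'^2+\sigma''+\frac{J'}J\sigma'+q_{m,l}+c_d\Big)e^{-\sigma}\leq0 .
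\]
Thus $e^{\sigma(\theta_0)}(e^{-\sigma}-e^{-\sigma(\theta_1)})$ is a subsolution on $[\theta_0,\theta_1]$, and it does not exceed $R$ at either endpoint. For $\pi/6\leq\theta\leq\pi/3$ we have $e^{\sigma(\theta_1)-\sigma(\theta)}\geq(6/5)^4>2$. The maximum principle now gives
\[
R(\theta)\geq\tfrac12e^{\sigma(\theta_0)-\sigma(\pi/3)}\geq e^{-C(|m|+(l+1)T)} .
\]

The function $R^F_{m,l}$ is constructed in the same way in the variable $\tilde\theta=\pi/2-\theta$. In this variable $\partial_{\tilde\theta}J/J\leq1/\tilde\theta$, and for $\tilde\theta\leq2\pi/5$,
\[
q_{m,l}+c_d\leq C\big(l+(|m|+1)/\tilde\theta\big)^2 .
\]
So the same argument applies with $\sigma=b\big(l\tilde\theta+(|m|+1)\log\tilde\theta\big)$.

\section{}\label{app:angular}
This appendix contains the proof of Lemma \ref{lem:angular}. Write $y=(y_1,y_2,y'')$ with $y''\in\R^{d-3}$. A homogeneous polynomial $Q$ of degree $l$ has a unique decomposition $Q=\Pi Q+|y|^2Q_1$ with $\Pi Q\in\Hc_l$. On the sphere, $\Pi Q$ is the orthogonal projection of $Q$ onto $\Hc_l$.

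For $\eta\in\C^{d-3}$, define $\xi(\eta)\in\C^{d-1}$ by
\[
\xi_1+i\xi_2=1,\qquad\xi_1-i\xi_2=-\eta\cdot\eta,\qquad\xi''=\eta .
\]
Then $\xi\cdot\xi=0$, so $Q(\xi(\eta))=(\Pi Q)(\xi(\eta))$. Let $c_\alpha(Q)$ be the coefficient of $\eta^\alpha$ in this polynomial. We define
\[
p_{l,\alpha}=\Pi\big(\zeta^{l-|\alpha|}(y'')^\alpha\big),
\]
and we let $p^*_{l,\alpha}$ be the element of $\Hc_l$ for which
\[
\int_{\Sb^{d-2}}Yp^*_{l,\alpha}\,d\omega=c_\alpha(Y)\qquad\text{for all }Y\in\Hc_l .
\]

Since $\Pi$ is an orthogonal projection, $\|p_{l,\alpha}\|\leq C$. For $Y\in\Hc_l$ and $|\beta|=l$, the interior estimates for harmonic functions give $|\partial^\beta Y(0)|\leq C^{l+1}l!\,\|Y\|$. By Taylor's formula, $|Y(\xi(\eta))|\leq C^{l+1}\|Y\|$ on the unit polydisc. Cauchy's estimate then gives $|c_\alpha(Y)|\leq C^{l+1}\|Y\|$, that is, $\|p^*_{l,\alpha}\|\leq C^{l+1}$.

Finally, $Q=\zeta^jp_{l,\alpha}$ is homogeneous of degree $j+l$, and $Q(\xi(\eta))=\eta^\alpha$. If $l'>j+l$, then $Q$ is orthogonal to $\Hc_{l'}$. If $l'=j+l$, then
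\[
\int_{\Sb^{d-2}}Q\,p^*_{l',\alpha'}\,d\omega=c_{\alpha'}(\Pi Q)=c_{\alpha'}(Q)=\delta_{\alpha\alpha'} .
\]

\end{document}
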